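\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\title{Degrees of stretch factors on punctured surfaces\\ and in normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

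\begin{document}
\maketitle

\begin{abstract}
We finish the determination of the algebraic degrees of pseudo-Anosov stretch factors on finite type surfaces by settling the cases left open by Strenner. We then show that on a closed orientable surface all of these degrees are attained in the Torelli group, which answers a question of Margalit. In genus at least three they are attained in every term of the Johnson filtration. The even degrees are attained in every infinite normal subgroup, on every orientable surface of finite type. The proofs enlarge Penner's semigroup until its image modulo the normal subgroup is a group, and then reduce modulo a prime.
\end{abstract}

\section{Introduction}

Let $S=S_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures, and let $2m$ be the dimension of its Teichm\"uller space. Apart from the torus and spheres with few punctures, $m=3g-3+n$. The stretch factor $\lambda$ of a pseudo-Anosov element of $\Mod(S)$ is an algebraic unit. For a subgroup $N\le\Mod(S)$, let $D(N)$ be the set of algebraic degrees of the stretch factors of its pseudo-Anosov elements, and put $D(S)=D(\Mod(S))$. This paper is about these sets.

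\paragraph{Earlier work.}
Write $[a,b]_\even$ and $[a,b]_\odd$ for the even and the odd integers in $[a,b]$. Results of Thurston \cite{Thu88}, Long \cite{Lon85} and McMullen (see \cite{Shi16}) give
\begin{equation}\label{eq:upper}
D(S)\subset[2,2m]_\even\cup[3,m]_\odd .
\end{equation}
Strenner \cite[\S 8.2]{Str17} determined the degrees on all nonorientable surfaces. He also proved that \eqref{eq:upper} is an equality, except that the degree $m$ might be missing when $g$ and $n$ are both odd. He obtains odd degrees by lifting from nonorientable surfaces, and a surface with an odd number of punctures is not an orientation double cover.

Margalit asked which degrees occur in the Torelli group $\calI_g\le\Mod(S_g)$ \cite[Problem 10.6]{Mar18}, and in other normal subgroups (see \cite[\S1]{LL22}). Lanneau and Liechti \cite{LL24} realized all even degrees up to $6g-6$ in $\calI_g$, as well as all degrees up to $3g-3$ of the trace field $\QQ(\lambda+\lambda^{-1})$. They state the construction of odd degrees in $\calI_g$ as an open problem.

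\paragraph{The main results.}
First we remove the exception in Strenner's theorem.

\begin{theorem}\label{thm:all}
For every orientable surface $S$ of finite type,
\[D(S)=[2,2m]_\even\cup[3,m]_\odd .\]
\end{theorem}

Next we solve Margalit's problem for the Torelli group, and for much smaller subgroups.

\begin{theorem}\label{thm:torelli}
For every $g\ge2$,
\[D(\calI_g)=[2,6g-6]_\even\cup[3,3g-3]_\odd .\]
If $g\ge3$, the same holds for every term of the Johnson filtration and of the derived series of $\calI_g$.
\end{theorem}

A more general statement is Theorem~\ref{thm:general}. For even degrees, nothing about the normal subgroup matters except that it is infinite.

\begin{theorem}\label{thm:even}
Let $S$ be an orientable surface of finite type and let $N$ be an infinite normal subgroup of $\Mod(S)$. For every $1\le r\le m$, the group $N$ contains a pseudo-Anosov element whose stretch factor has degree $2r$ and whose trace field has degree $r$.
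\end{theorem}

\paragraph{Irreducibility via transvections.}
Like Strenner, we use Penner's construction, in which a semigroup of mapping classes acts linearly on a cone of measured foliations. Dehn twists act by transvections. Modulo a large prime they generate a special linear or symplectic group, and such a group contains matrices with irreducible characteristic polynomial. Proving irreducibility by reduction modulo primes is familiar from Rivin's work on the action on homology \cite{Riv08}.

\paragraph{Positive inverses.}
To find examples in a normal subgroup $N$, we adjoin to each generator an inverse modulo $N$ that acts linearly on the same cone. The elements of the enlarged semigroup that lie in $N$ then reduce to a normal subgroup of a finite classical group, and we show that this subgroup is not central. For the Torelli group, cancelling a twist against the twist about a homologous curve is already used in \cite{LL24}. Our inverses come from north--south dynamics and from linear maps of four-holed spheres.

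\paragraph{Odd degrees.}
Odd degrees come from invariant subspaces of half the dimension. In Strenner's examples the subspace is the fixed space of a deck transformation. We keep only the symmetry of the intersection matrix, which need not come from a homeomorphism. For Theorem~\ref{thm:all} we combine this with an explicit mapping class of $S_{1,3}$ that has a three-dimensional invariant subspace.

\paragraph{Open questions.}
We do not know whether $D(N)=D(S)$ for every infinite normal subgroup $N$. By Theorem~\ref{thm:even}, only odd degrees are in question. Our inverses for odd degrees require reducible elements of $N$, so the method says nothing about odd degrees in normal subgroups whose nontrivial elements are all pseudo-Anosov. In genus two we also do not know whether degree three occurs in the deeper terms of the Johnson filtration.

\paragraph{The structure of the paper.}
Section~\ref{sec:penner} recalls Penner's construction and Section~\ref{sec:criterion} proves the degree criterion. Positive inverses are constructed in Section~\ref{sec:inverses} and the required curves in Section~\ref{sec:curves}. Section~\ref{sec:genus2} treats one sporadic case. The main theorems are proved in Section~\ref{sec:proofs}.

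\section{Background on Penner's construction}\label{sec:penner}

A \emph{Penner system} on $S$ is a pair of transverse multicurves $A,B$ whose complementary \emph{regions} are disks and once-punctured disks, none of them an unpunctured bigon. The curves are then in minimal position and their intersection graph is connected. Put
\[C=A\sqcup B,\qquad X=i(A,B),\qquad \Omega=i(C,C),\qquad \xi_c(x)=(\Omega x)_c\quad(x\in\RR^C).\]
Let $\e_c$ be the standard basis of $\RR^C$. Put $t_c=T_c$ for $c\in A$ and $t_c=T_c^{-1}$ for $c\in B$.

Given $x\in\RR^C_{>0}$, replace each crossing of $a\in A$ with $b\in B$ by a rectangle of width $x_b$ and height $x_a$. These rectangles glue to a flat surface $q_x$. Each $a\in A$ is the core of a horizontal cylinder, each $b\in B$ is the core of a vertical one, and the cylinder of $c$ has circumference $\xi_c(x)$. Let $\calF^\pm_x$ be the foliation of slope $\pm1$, with measure $|dt\mp ds|$ in flat coordinates $(s,t)$. The map $x\mapsto\calF_x^\pm$ extends continuously to $x\ge0$, with $\calF^\pm_{\e_c}=c$. It is the parametrization by weights of one of Penner's two invariant tracks.

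We use the following facts \cite{Pen88,Fat92}, with the direction of twisting chosen accordingly. First,
\[i(c,\calF_x^\pm)=\xi_c(x),\qquad i(\calF^+_x,\calF^-_y)=x^T\Omega y .\]
Second, if $Q_cx=x+\xi_c(x)\e_c$, then
\[t_c\calF^+_x=\calF^+_{Q_cx},\qquad t_c^{-1}\calF^-_x=\calF^-_{Q_cx}.\]
Finally, for $x,y>0$ the foliations $\calF^+_x$ and $\calF^-_y$ are transverse, so every curve has positive intersection with one of them.

We call $f\in\Mod(S)$ \emph{positive} if there are invertible nonnegative rational matrices $M_f,M_f'$ with
\[f\calF^+_x=\calF^+_{M_fx},\qquad f^{-1}\calF^-_x=\calF^-_{M_f'x}\qquad\text{for all }x\ge0 .\]
We call it \emph{primitive} if both matrices have a power with positive entries. Positive classes form a semigroup. It contains the $t_c$, and a product of the $t_c$ that involves all of them is primitive.

Invariance of intersection numbers gives $\Omega M_f=M_f'^T\Omega$. Hence $M_f$ acts on
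\[V=\QQ^C/\ker\Omega .\]
The functionals $\xi_c$ separate the points of $V$, so this action depends only on $f$.

\begin{lemma}\label{lem:pA}
A primitive class $f$ is pseudo-Anosov, and its stretch factor is the Perron--Frobenius eigenvalue $\lambda$ of $M_f$. If $L\subset V$ is invariant and contains the class of a nonzero nonnegative vector, then $\lambda$ is a simple eigenvalue of $f$ on $L$.
\end{lemma}

\begin{proof}
Let $x,y>0$ be Perron--Frobenius eigenvectors of $M_f$ and $M'_f$. For each $c\in C$, the sequence $\lambda^{-j}f^j(c)$ converges to a multiple of $\calF_x^+$. For intersecting $a,b$ this gives $\lambda^{-2j}i(a,b)\to0$, so $\lambda>1$. In the same way $f^{-1}$ expands $\calF_y^-$. A periodic curve would have zero intersection with both foliations, so there is none. Thus $f$ is pseudo-Anosov, with unstable foliation $\calF^+_x$. For the last claim, apply $\lambda^{-j}M_f^j$ to the nonnegative vector. The limit shows that the class of $x$, which is nonzero, lies in $L\otimes\RR$.
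\end{proof}

\begin{lemma}\label{lem:pants}
For every pants decomposition $A$ there is a pants decomposition $B$ with $i(A,B)$ invertible. Any two pants decompositions with this property form a Penner system.
\end{lemma}

\begin{proof}
For $j=1,2,\dots$ in turn, replace $a_j$ by a different curve $b_j$ that is disjoint from $b_1,\dots,b_{j-1}$ and $a_{j+1},a_{j+2},\dots$. The resulting matrix is triangular with nonzero diagonal. For the second claim, a curve disjoint from both decompositions would belong to both and give a zero row.
\end{proof}

\section{A criterion for realizing degrees}\label{sec:criterion}

A \emph{transvection} is a map $x\mapsto x+\varphi(x)u$ with $u\ne0$, $\varphi\ne0$ and $\varphi(u)=0$. We call $u$ its center and $\varphi$ its axis. An invariant subspace either lies in $\ker\varphi$ or contains $u$. So a family of transvections $(u_i,\varphi_i)$ acts absolutely irreducibly if the following three conditions hold:
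\begin{itemize}
\item the centers span;
\item the axes have no common nonzero zero;
\item the directed graph with an edge $i\to j$ whenever $\varphi_j(u_i)\ne0$ is strongly connected.
\end{itemize}

We also use McLaughlin's theorem \cite{McL67}: for an odd prime $p$ and $d\ge2$, an irreducible subgroup of $\SL_d(\FF_p)$ that is generated by transvections is $\SL_d(\FF_p)$ or a conjugate of $\Sp_d(\FF_p)$.

\begin{proposition}\label{prop:criterion}
Let $N$ be a normal subgroup of $\Mod(S)$. Let $\Pi$ be a finitely generated semigroup of positive classes that contains a primitive one. Let $L\subset V$ be a $\Pi$-invariant subspace of dimension $d\ge2$ that contains the class of a nonzero nonnegative vector. Assume that
\begin{enumerate}
\item[(a)] every generator of $\Pi$ has an inverse modulo $N$ in $\Pi$;
\item[(b)] the group generated by the action of $\Pi$ on $L$ contains an absolutely irreducible family of transvections.
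\end{enumerate}
Fix a basis of $L$. For every large prime $p$, each product of transvections in the reduction of $\Pi$ modulo $p$ is the reduction of a primitive element of $\Pi\cap N$. Moreover, some primitive element of $\Pi\cap N$ has irreducible characteristic polynomial on $L$. In particular $d\in D(N)$.
\end{proposition}

\begin{proof}
For large $p$, the images $\mathcal G$ of $\Pi$ and $\mathcal H$ of $\Pi\cap N$ in $\operatorname{GL}_d(\FF_p)$ are defined. They are finite semigroups, hence groups. By (a), every $f\in\Pi$ has an inverse $f'\in\Pi$ modulo $N$. If $h\in\Pi\cap N$, then $fhf'$ and $ff'$ lie in $\Pi\cap N$, and their quotient reduces to $fhf^{-1}$. So $\mathcal H$ is normal in $\mathcal G$.

Choose $u\in\Pi$ whose two matrices have positive entries, and put $f_0=uu'u'u\in\Pi\cap N$. Its matrices have positive entries too. By Lemma~\ref{lem:pA}, $f_0$ is not scalar on $L$. Hence $\mathcal H$ contains a nonscalar element when $p$ is large.

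Let $\mathcal T$ be the normal subgroup of $\mathcal G$ generated by all its transvections. By (b) and Burnside's theorem, finitely many products of transvections span the full matrix algebra, and this persists modulo large $p$. Thus $\mathcal T$ is absolutely irreducible, and it is $\SL_d(\FF_p)$ or a conjugate of $\Sp_d(\FF_p)$. For $p\ge5$ these groups are perfect and their proper normal subgroups are central.

Suppose that $\mathcal T\not\subset\mathcal H$. Then $[\mathcal H,\mathcal T]$ is central in $\mathcal T$. For $h\in\mathcal H$, the map $t\mapsto[h,t]$ is then a homomorphism from a perfect group to an abelian one, so it is trivial. Hence $\mathcal H$ centralizes $\mathcal T$ and consists of scalars, a contradiction.

So every element of $\mathcal T$ is the reduction of some $f\in\Pi\cap N$. If $j$ is the order of $f_0$ modulo $p$, then $f_0^jff_0^j$ is primitive and has the same reduction. Finally, $\SL_d(\FF_p)$ and $\Sp_d(\FF_p)$ contain elements with irreducible characteristic polynomial, namely generators of the cyclic tori of orders $(p^d-1)/(p-1)$ and $p^{d/2}+1$. A lift of such an element has irreducible characteristic polynomial over $\QQ$, and Lemma~\ref{lem:pA} applies.
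\end{proof}

A \emph{positive inverse} of $f$ modulo $N$ is a positive class $v$ with $vf\in N$.

\begin{corollary}\label{cor:full}
If $\Omega$ is invertible and each $t_c$ has a positive inverse modulo $N$, then Proposition~\ref{prop:criterion} applies with $L=V$ to the semigroup generated by the $t_c$ and these inverses.
\end{corollary}

\begin{proof}
The map $Q_c$ is a transvection with center $\e_c$ and axis $\xi_c$, and the associated graph is the intersection graph.
\end{proof}

\section{Positive inverses}\label{sec:inverses}

\subsection{Systems of maximal rank}

\begin{proposition}\label{prop:maximal}
Let $m\ge2$, and let $A,B$ be pants decompositions with $X$ invertible. Then each $t_c$ has a positive inverse modulo any infinite normal subgroup $N$.
\end{proposition}

\begin{proof}
Let $P^\pm=\{\calF_x^\pm:x\ge0\}$. Since $\Omega$ is invertible and $|C|=2m$, the interiors of these cones are open in the space of measured foliations. They are train track charts, so for each curve $\gamma$ the function $i(\gamma,\calF^\pm_x)$ is piecewise linear over $\QQ$ in $x$ \cite{PH92}.

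Apply Corollary~\ref{cor:full} to the normal subgroup $\Mod(S)$. It gives a primitive $u$ such that $M_u$, and hence $M_u'$, has irreducible characteristic polynomial. The unstable and stable foliations $\nu^\pm\in P^\pm$ of $u$ therefore have rationally independent coordinates.

Suppose $h$ does not fix the projective class $[\nu^+]$. We claim that for all large $j$, the class $u^{-j}hu^j$ maps $P^+$ into $P^-$ by an invertible rational linear map. By north--south dynamics \cite{FLP}, there is $j_0$ such that $h_0=u^{-j_0}h$ sends $\nu^+$ into the interior of $P^-$. Near $\nu^+$, the coordinates of $h_0\calF_x^+$ are
\[\Omega^{-1}\big(i(h_0^{-1}c,\calF^+_x)\big)_{c\in C}.\]
This expression is linear on a conical neighborhood of $\nu^+$, because $\nu^+$ lies on no rational hyperplane. It is invertible because $h_0$ is injective. For large $j$, the class $u^j$ maps $P^+$ linearly into that neighborhood, and $u^{-(j-j_0)}$ acts linearly on $P^-$. This proves the claim. Symmetrically, if $h$ does not fix $[\nu^-]$, then $u^jhu^{-j}$ maps $P^-$ linearly into $P^+$ for large $j$.

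If $N$ fixed $[\nu^+]$ or $[\nu^-]$, it would fix a dense orbit of projective measured foliations pointwise, and so it would be finite. A group is not the union of two proper subgroups, so some $h\in N$ fixes neither point. For large $j$ put $k_1=u^{-j}hu^j$ and $k_2=u^jhu^{-j}$, both in $N$. Then $k_1^{\pm1}$ maps $P^+$ linearly into $P^-$, and $k_2^{\pm1}$ maps $P^-$ linearly into $P^+$. Since $t_c$ preserves $P^+$ and $t_c^{-1}$ preserves $P^-$, the class $k_2t_c^{-1}k_1$ is positive. It is an inverse of $t_c$ modulo $N$.
\end{proof}

\subsection{Four-holed spheres}

Two curves form a \emph{planar pair} if their geometric intersection number is $2$ and their algebraic intersection number is $0$. A regular neighborhood of their union is a four-holed sphere, and their twists generate a free group of rank two.

Our model four-holed sphere $Y_0$ is the pillowcase $\RR^2/((2\ZZ)^2\rtimes\{\pm1\})$ with its four corners blown up to circles of directions. We have $\Mod(Y_0)=F\times\ZZ^4$. Here $\ZZ^4$ is generated by the boundary twists, and $F\cong\Gamma(2)/\{\pm1\}$ is generated by the twists about the horizontal and the vertical curve \cite{FM12}.

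Let $\Gamma^+$ be the semigroup of nonnegative matrices in the congruence subgroup $\Gamma(2)$. Each $G\in\Gamma^+$ acts on $Y_0$ and has a fixed point on each boundary circle $\RR P^1$. Isotope it to the identity on the boundary, using the lift to the universal cover of $\RR P^1$ that has fixed points. Call the result $\widehat G\in\Mod(Y_0)$. This lift is the one that maps each lift of the interval of nonnegative slopes into itself, so $G\mapsto\widehat G$ is multiplicative.

Let $c\in A$ and $c'\in B$ be a planar pair in a Penner system. Identify a neighborhood $Y$ of $c\cup c'$ with $Y_0$, preserving orientation, so that $c$ is horizontal and $c'$ is vertical. Write $\widehat G_Y$ for the image of $\widehat G$ in $\Mod(S)$. The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ give $t_c$ and $t_{c'}$.

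\begin{lemma}\label{lem:pillow}
For $G=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in\Gamma^+$, the class $\widehat G_Y$ is positive. Its matrix sends $x$ to
\begin{equation}\label{eq:pillow}
x'=x+\tfrac12\big(\beta\xi_c(x)+(\alpha-1)\xi_{c'}(x)\big)\e_c+\tfrac12\big((\delta-1)\xi_c(x)+\gamma\xi_{c'}(x)\big)\e_{c'} .
\end{equation}
\end{lemma}

\begin{proof}
Put $W=\xi_c(x)/2$ and $H=\xi_{c'}(x)/2$. The corresponding numbers for $x'$ are
\begin{equation}\label{eq:WH}
W'=\delta W+\gamma H,\qquad H'=\beta W+\alpha H .
\end{equation}
It follows that \eqref{eq:pillow} is invertible, and it is clearly nonnegative. By continuity and homogeneity, it suffices to prove $\widehat G_Y\calF_x^+=\calF^+_{x'}$ for positive integral $x$.

Trim a thin strip from both sides of the cylinders of $c$ and $c'$ in $q_x$, and take their union as $Y$. This flat surface has the following description. Remove from the plane a rectangle $R_p$ centered at $(iW,jH)$ for each $p=(i,j)\in\ZZ^2$, and divide by the group generated by the half-turns about the centers. The rectangles are the gaps between horizontal and vertical strips that cover the two cylinders. The size of $R_p$ depends only on $p$ modulo $2$ and is independent of $x_c$ and $x_{c'}$. The surface $q_{x'}$ is obtained from $q_x$ by replacing this piece with the analogous one, whose rectangles $R_p'$ are centered at $(iW',jH')$.

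Let $\Lambda$ be the linear map that sends the center of $R_p$ to the center of $R'_{Gp}$. By \eqref{eq:WH}, it preserves the function $t-s$, and hence each oriented line of slope one. As $Gp\equiv p\pmod 2$, the rectangle $R'_{Gp}$ is a translate of $R_p$ along these lines. If such a line meets $R_p$ before $R_q$, then $q-p$ has nonnegative entries, and so does $Gq-Gp$. The line therefore meets $R'_{Gp}$ before $R'_{Gq}$.

Cut both planes along the discrete family of lines of slope one through corners of rectangles. By the previous paragraph, the complements of the rectangles fall into trapezoids and strips in the same pattern. Hence the translations $R_p\to R'_{Gp}$ extend by interpolation to an equivariant homeomorphism $\Phi$ of the plane that preserves each line of slope one. Extended by the identity outside $Y$, it takes the measured foliation $\calF^+_x$ to $\calF^+_{x'}$.

To identify the isotopy class of $\Phi$, shrink all rectangles towards their centers. This deforms $\Phi$ to $\Lambda$ through maps that preserve the direction of slope one. In the limit, the markings of the two flat pieces differ by a positive diagonal matrix. The resulting self-map of $Y$ is thus $G$, straightened along the lift that preserves the interval of nonnegative slopes. This is $\widehat G_Y$.

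The matrix $G^{-1}$ preserves the nonpositive slopes. The mirror image of the argument shows that $\widehat G_Y^{-1}$ acts on the $\calF^-_x$ by an invertible nonnegative matrix.
\end{proof}

Let $\theta$ be the reflection of $Y_0$ that exchanges the two coordinates. Conjugation by $\theta$ preserves $F$ and takes $\widehat G$ to $\widehat{\theta G\theta}$.

\begin{lemma}\label{lem:cancel}
Let $K\ne1$ be a $\theta$-invariant normal subgroup of $F$. For each $G_0\in\Gamma^+$ there is $G\in\Gamma^+$ with $\widehat{GG_0}\in K$.
\end{lemma}

\begin{proof}
As a subgroup of $\Gamma(2)/\{\pm1\}$, the group $K$ has full limit set. So the pairs $(k^+,k^-)$ of attracting and repelling fixed points of its hyperbolic elements are dense in $\RR P^1\times\RR P^1$. Choose $k\in K$ such that $k^+$ has positive slope, $k^-$ has negative slope, and $G_0^{-1}k^+\ne k^-$. For large $j$, the element $k^jG_0^{-1}k^j$ maps the nonnegative slopes into themselves. It is thus represented by some $G_1\in\Gamma^+$, and $E=G_1G_0$ represents an element $\kappa\in K$.

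Write $\widehat E=\kappa z$ with $z\in\ZZ^4$. The translations by $\ZZ^2$ commute with $\widehat E$ and with $F$, and they permute the boundary circles transitively. So $z$ is a power of the product of the four boundary twists, and $\theta$ inverts it. Hence $\widehat{\theta E\theta}\,\widehat E=(\theta\kappa\theta)\kappa\in K$. Take $G=(\theta E\theta)G_1$.
\end{proof}

\subsection{Paired systems}

A \emph{pairing} of a Penner system is an involution $c\mapsto\bar c$ of $C$ that exchanges $A$ and $B$ and satisfies
\[i(\bar c,\bar e)=i(c,e),\qquad i(c,\bar c)=0\qquad(c,e\in C).\]
The \emph{matrix} of the paired system is the symmetric matrix $\big(i(c,\bar e)\big)_{c,e\in A}$, and its \emph{rank} is the rank of this matrix. A paired system is \emph{admissible} if for each $c\in A$ there is $c'\in B$ such that $(c,c')$ and $(\bar c,\bar c')$ are planar pairs. We consider normal subgroups $N\le\Mod(S_g)$ with the property
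\begin{equation}\label{eq:star}
N\cap\langle T_c,T_{c'}\rangle\ne1\quad\text{for every planar pair }(c,c').\tag{$*$}
\end{equation}

\begin{proposition}\label{prop:paired}
If $S_g$ carries an admissible paired system of rank $d\ge2$ and $N$ satisfies \eqref{eq:star}, then $d\in D(N)$.
\end{proposition}

\begin{proof}
Let $L\subset V$ be spanned by the vectors $\e_c+\e_{\bar c}$. It has dimension $d$, and $\xi_c=\xi_{\bar c}$ on $L$. The class $U_c=t_ct_{\bar c}$ acts on $L$ as the transvection with center $\e_c+\e_{\bar c}$ and axis $\xi_c$. The graph of these transvections is a quotient of the intersection graph, so they act absolutely irreducibly. The product of all $U_c$ is primitive. By Proposition~\ref{prop:criterion}, it remains to find for each $c\in A$ a positive inverse of $U_c$ that preserves $L$.

Choose $c'$ as in the definition of admissibility. The four-holed spheres $Y$ and $\bar Y$ of the pairs $(c,c')$ and $(\bar c',\bar c)$ are disjoint. For $G\in\Gamma^+$ put
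\[v(G)=\widehat G_Y\,(\widehat{\theta G\theta})_{\bar Y}.\]
By Lemma~\ref{lem:pillow}, $v(G)$ is positive. On a vector of $L$, formula \eqref{eq:pillow} shows that it adds the same weight to $c$ and $\bar c$, and the same weight to $c'$ and $\bar c'$. So it preserves $L$. The map $v$ is multiplicative, and $U_c=v(G_0)$ for $G_0=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$.

Let $K_1,K_2\le F$ be the preimages of $N$ under the two embeddings of $Y_0$. They are normal, and nontrivial by \eqref{eq:star}. Finitely many nontrivial normal subgroups of $F$ intersect nontrivially, so
\[K=K_1\cap K_2\cap\theta K_1\theta\cap\theta K_2\theta\ne1 .\]
Lemma~\ref{lem:cancel} gives $G$ with $\widehat{GG_0}\in K$, and then $v(G)U_c=v(GG_0)\in N$.
\end{proof}

\section{Collections of curves}\label{sec:curves}

\subsection{Closed surfaces}

\begin{proposition}\label{prop:closed}
For $g\ge3$ and odd $d$ with $3\le d\le3g-3$, the surface $S_g$ carries an admissible paired system of rank $d$.
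\end{proposition}

We build these systems from systems on punctured spheres. Let $k\ge3$, and place punctures $1,\dots,2k$ in cyclic order on the equator of a sphere. Let $[i,j]$ denote the curve that surrounds the arc of the equator from $i$ to $j$. Take
\[A=\{[1,j]:2\le j\le k-1\}\cup\{[k+i,2k]:2\le i\le k-1\}\cup\{[k,k+1]\}.\]
Let the bar shift indices by $k$, and put $B=\bar A$. Thus $B$ contains the curves $[i,k]$ with $2\le i\le k-1$, and $[i,k]$ meets $[1,j]$ exactly when $i\le j$. Any two curves that meet form a planar pair. The matrix of the system is
\[2\begin{pmatrix}0&T&\mathbf 1\\T^T&0&\mathbf 1\\\mathbf 1^T&\mathbf 1^T&0\end{pmatrix},\]
where $T$ is the lower triangular matrix of ones of size $k-2$ and $\mathbf 1$ is a column of ones. Since $\mathbf 1^TT^{-1}\mathbf 1=1$, the matrix is invertible. By Lemma~\ref{lem:pants} we have a paired system $\Sigma_k$ of rank $2k-3$.

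We modify Penner systems by the following \emph{tube move}. Let $R\ne R'$ be regions with sides on distinct curves $e,e'$ of the same multicurve. Remove a small disk from each region, containing its puncture if it has one, and join the two holes by a tube. Push off a copy of $e$ towards $R$ and a copy of $e'$ towards $R'$. Band the copies together through the tube, and add the resulting curve $e\#e'$ to that multicurve.

The new regions are thin rectangles along $e$ and $e'$, an octagon containing the band, and a polygon with as many sides as $R$ and $R'$ together. So the result is a Penner system, and
\[i(e\#e',\cdot)=i(e,\cdot)+i(e',\cdot).\]
A curve that forms a planar pair with one of $e,e'$ and misses the other forms a planar pair with $e\#e'$.

We may also add the \emph{meridian} of the tube to the other multicurve. It meets only $e\#e'$, and forms a planar pair with it. It cuts the octagon and the last polygon into pieces with at least four sides.

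\begin{proof}[Proof of Proposition~\ref{prop:closed}]
We divide the proof into four parts.

\medskip\noindent\emph{Part 1: $d\ge5$ and $g$ even.}
Let $k$ be even with $4\le k\le g$. In $\Sigma_k$, each of the punctures $1,\dots,k$ lies in a bigon, which is inside and adjacent to the curve listed below it:
\[\begin{array}{c|cccc}
\text{puncture}&1&2&j\ \ (3\le j\le k-1)&k\\\hline
\text{curve}&[1,2]&[2,k]&[1,j]&[k-1,k]
\end{array}\]
These $k$ curves are distinct. Use them for tube moves that join puncture $2$ to puncture $k$, and join the punctures $1,3,4,\dots,k-1$ in pairs. Perform also the moves obtained by shifting indices by $k$. The result is a Penner system on $S_k$.

The curves in the table are disjoint from the shifts of all curves in the table, so the pairing extends to the new curves. For $j<j'$, the curve $[1,j]\#[1,j']$ forms a planar pair with $[j',k]$. The curve $[2,k]\#[k-1,k]$ forms one with $[1,2]$. The same holds for the shifts, so the system is admissible.

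Each new row of the matrix is a sum of two old rows, so the rank is still $2k-3$. Now add the meridians of a tube and of its shift. This preserves admissibility. After row and column operations, it contributes a direct summand $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$ to the matrix. There are $k/2$ pairs of tubes, so we obtain every odd rank in $[2k-3,3k-3]$.

To increase the genus by two, make a tube move with $e=[1,2]$ and $e'=[1,3]$, taking for $R$ and $R'$ thin rectangles along these curves. Make the shifted move as well. The system remains admissible and its rank does not change. Repeating this, we reach genus $g$. The intervals $[2k-3,3k-3]$ for $k=4,6,\dots,g$ contain every odd number in $[5,3g-3]$.

\medskip\noindent\emph{Part 2: $d\ge5$ and $g\ge5$ odd.}
The move in this part is Strenner's crosscap construction \cite[\S6.2]{Str17}, seen in the orientation cover. Start with a system from Part~1 on $S_{g-1}$. The curves $e=[1,2]\in A$ and $e'=[3,k]\in B$ are disjoint. In $\Sigma_k$ they contain opposite sides of a hexagon $R$, whose other sides lie on $[1,3]$ and $[2,k]$. This hexagon is outside $e$ and $e'$, and all copies in Part~1 were pushed to the inside. So there is still a hexagon $R$ with opposite sides on $e$ and $e'$.

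Join $R$ to its shift $\bar R$ by a tube. Using two disjoint bands through the tube, add $e\#\bar e'$ to $A$ and $\bar e\#e'$ to $B$. The new regions are rectangles, two octagons and two hexagons. The new curves are disjoint, and we pair them with each other. They form planar pairs with $[2,k]$ and its shift, respectively. The new row of the matrix is a sum of two old rows, so we have an admissible system of the same rank on $S_g$.

We can also raise the rank by two. Add to $A$ a second copy $e^*$ of $e$, which passes on the far side of the foot of the tube in $R$. It has the same intersections as $e$, together with two crossings with $\bar e\#e'$. Add the corresponding copy $\bar e^*$ of $\bar e$ to $B$. Each of these curves cuts a rectangle off each of the two hexagons, and cuts one octagon into two hexagons. The system remains admissible, and after row and column operations its matrix gains a summand $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$. We obtain every odd rank in $[5,3g-4]$.

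\medskip\noindent\emph{Part 3: $d=5$ and $g=3$.}
Lift $\Sigma_4$ to the double cover branched over the eight punctures. Each curve of $\Sigma_4$ surrounds two or three punctures. A curve of the first kind lifts to two parallel curves, of which we keep one. A curve of the second kind lifts to one separating curve. We get a paired system on $S_3$. Its matrix is obtained from that of $\Sigma_4$ by rescaling rows and columns, so it has rank $5$. Every curve of $\Sigma_4$ meets a curve of the other kind. The lifts of two such curves meet twice and one of them separates, so they form a planar pair.

\medskip\noindent\emph{Part 4: $d=3$.}
The system $\Sigma_3$ consists of the six curves $[j,j+1]$. Let $\sigma_1,\sigma_2,\sigma_3$ be the nontrivial elements of $(\ZZ/2)^2$. Take the regular branched cover with monodromy $\sigma_1,\sigma_2,\sigma_3,\sigma_1,\sigma_2,\sigma_3$ at the six punctures. It has genus $3$. The preimage of the disk inside $[j,j+1]$ is an annulus, and we let $c_j$ be its core. The preimage of the disk inside $[j,j+2]$ is a four-holed sphere, in which $c_j$ and $c_{j+1}$ meet twice.

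The $c_j$ therefore form an admissible paired system on $S_3$, with $\bar c_j=c_{j+3}$. Its regions are the eight lifts of the two hexagons in the complement of the six disks. The four corners at any crossing lie in four different regions, namely two lifts of each hexagon.

To raise the genus, take a torus with two curves that meet $\ell$ times. Form the connected sum at a crossing of these curves and a crossing of $c_j$ with $c_{j+1}$, joining up the curves. The genus grows by one and $i(c_j,c_{j+1})$ grows by $\ell-2$. Suppose that in one of the two summands the four corners lie in different regions. Then the new regions are disks with at least four sides, and we again have a Penner system.

For even $g$, first do this once at $c_1\cap c_2$, using the curves of classes $(1,0)$ and $(1,2)$. This gives genus $4$ and changes no intersection number. Now consider the curves of classes $(1,0)$ and $(2,5)$. The regions of this torus are indexed by $\ZZ/5$, and the corners at a crossing lie in four different ones. Use it $s$ times at $c_1\cap c_2$ and $s$ times at $c_4\cap c_5$. We obtain paired systems in genus $3+2s$ and $4+2s$. Their matrices have zero diagonal and off-diagonal entries $2$, $2$ and $2+3s$, so they have rank $3$. The planar pairs $(c_2,c_3)$, $(c_3,c_4)$, $(c_5,c_6)$ and $(c_6,c_1)$ survive, so the systems are admissible.
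\end{proof}

\subsection{Surfaces with an odd number of punctures}

\begin{proposition}\label{prop:oddodd}
If $g$ and $n$ are odd and $(g,n)\ne(1,1)$, then $3g-3+n\in D(S_{g,n})$.
\end{proposition}

\begin{proof}
\emph{Step 1: the three times punctured torus.}
Puncture $\RR^2/\ZZ^2$ at $p_1=(0,\frac16)$, $p_2=(0,\frac12)$ and $p_3=(0,\frac56)$. Let $a_1,a_2,a_3$ be the horizontal circles at heights $0,\frac13,\frac23$. Let $b_1$ be the vertical circle through $(\frac12,0)$. Let $b_2$ surround the segment from $p_1$ through $p_2$ to $p_3$, and let $b_3$ surround the segment from $p_2$ to $p_3$. These are two pants decompositions with
\[X=\begin{pmatrix}1&0&0\\1&2&0\\1&2&2\end{pmatrix}.\]
As coordinates on $V$ we use the weights $\omega\in\QQ^3$ of the $a_i$, together with $\eta=(\xi_{a_1},\xi_{a_2},\xi_{a_3})$. The product $t_{a_1}t_{a_2}t_{a_3}$ adds $\eta$ to $\omega$. The twist $t_{b_j}$ adds $X_jX_j^T\omega$ to $\eta$, where $X_j$ is the $j$th column of $X$. Put
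\[w=t_{b_2}\cdot t_{a_1}t_{a_2}t_{a_3}\cdot t_{b_1}^{16}t_{b_2}^{3}t_{b_3}^{4}\]
and
\[J_0=\begin{pmatrix}-8&0&4\\0&0&8\\4&8&0\end{pmatrix},\quad
J_1=\begin{pmatrix}8&16&20\\16&28&36\\20&36&44\end{pmatrix},\quad
J_2=\begin{pmatrix}-8&0&4\\0&-4&4\\4&4&-4\end{pmatrix}.\]
Direct computation gives
\[J_1=J_0+16X_1X_1^T+3X_2X_2^T+4X_3X_3^T,\qquad J_2(I+J_1)=J_1,\qquad J_2+X_2X_2^T=J_0 .\]
So the three factors of $w$, read from right to left, carry $L_0=\{\eta=J_0\omega\}$ to $\{\eta=J_1\omega\}$, then to $\{\eta=J_2\omega\}$, and then back to $L_0$. On $L_0$ the class $w$ acts by $I+J_1$. The characteristic polynomial of this matrix is
\[t^3-83t^2+19t-1,\]
which is irreducible. The second row and the second column of $J_0$ show that
\begin{equation}\label{eq:relation}
\xi_{a_2}=4\xi_{b_3}\ \text{ on }L_0,\qquad u:=\e_{a_2}+4\e_{b_3}\in L_0 .
\end{equation}
By Lemma~\ref{lem:pA}, $3\in D(S_{1,3})$.

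\medskip\noindent\emph{Step 2: the curves in general.}
Write $(g,n)=(2h+1,2k+1)$ and assume $(g,n)\ne(1,3)$. Let $Z$ have genus $h$, with $k$ punctures and one boundary circle $\partial$. Then $\chi(Z)<0$. By Lemma~\ref{lem:pants}, $Z$ has pants decompositions $A_Z,B_Z$ with invertible intersection matrix. Each has $3h+k-2$ curves, possibly none. Let $\gamma$ be an essential arc in $Z$ with both ends on $\partial$ and disjoint from $A_Z$. Let $\bar Z$ be a second copy of $Z$. Replace small disks about $p_1$ and $p_3$ by $Z$ and $\bar Z$ to obtain $S_{g,n}$.

Let $a$ be the horizontal loop through $p_1$, closed up by $\gamma$. Let $b=\bar a$ be the loop at $p_3$ that encircles $p_2$ inside $b_3$, closed up by $\bar\gamma$. Call the six curves of Step~1 \emph{old}. The curves $a$ and $b$ are disjoint, and they have the same intersection numbers with the old curves as $a_2$ and $b_3$, respectively. Put
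\[A=\{a_1,a_2,a_3,a,\bar\partial\}\cup A_Z\cup\bar B_Z,\qquad
B=\{b_1,b_2,b_3,b,\partial\}\cup B_Z\cup\bar A_Z .\]
Each multicurve has $6h+2k+1=m$ components. The curve $\partial$ meets only $a$, and $\bar\partial$ meets only $b$. Expanding the determinant of $i(A,B)$ along these two leaves a block diagonal matrix with invertible blocks. By Lemma~\ref{lem:pants}, $(A,B)$ is a Penner system, and $\Omega$ is invertible. On the new curves, the bar exchanges $A$ and $B$, preserves their mutual intersection numbers, and satisfies $i(c,\bar c)=0$.

\medskip\noindent\emph{Step 3: the invariant subspace.}
For each new curve $c\in A$ put $u_c=\e_c+4\e_{\bar c}$ and $U_c=t_ct_{\bar c}^{16}$. Let $L$ be spanned by $L_0$ and the $u_c$, so that $\dim L=m$. For new $c\in A$ we have $\xi_c=4\xi_{\bar c}$ on $L$. Indeed, this holds on $L_0$ by \eqref{eq:relation}, and on each $u_e$ by the symmetry of the new curves. Hence $U_c$ acts on $L$ as the transvection with center $u_c$ and axis $\xi_c$.

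Let $L_1$ be spanned by $u_a-u$ and the $u_c$ with $c\ne a$. Then $L=L_0\oplus L_1$. The functionals of the old curves vanish on $L_1$, so $w$ is the identity there. Thus $L$ is invariant under the semigroup $\Pi$ generated by $w$ and the $U_c$. This semigroup contains a primitive element. We check the three conditions of Section~\ref{sec:criterion} for the transvections $w^jU_cw^{-j}$, $j\in\ZZ$.

The differences of the centers $w^ju_a$ span $(w-1)L_0=L_0$, because $w$ is irreducible on $L_0$. So the centers span $L$.

Suppose all axes vanish at $x_0+x_1$, where $x_i\in L_i$. Then $\xi_a(w^jx_0)$ is independent of $j$. The functionals $\xi_a\circ w^j$ span the dual of $L_0$, so $(w-1)x_0=0$ and $x_0=0$. Now $\xi_c(x_1)=0$ for all $c\in C$, old or new, and so $x_1=0$.

For new $c,e\in A$ we have $\xi_c(u_e)=4i(c,\bar e)$. The graph of the $U_c$ is therefore symmetric. It is connected, because the new curves meet the old ones only through $a$ and $\bar a$. For $c\ne a$, the class $U_c$ commutes with $w$. Since $U_a$ is joined in both directions to $U_{\bar\partial}$, so is every $w^jU_aw^{-j}$.

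Proposition~\ref{prop:criterion} with $N=\Mod(S)$ now gives $m\in D(S)$.
\end{proof}

\section{An example in genus two}\label{sec:genus2}

A closed surface of genus two contains no two disjoint planar pairs, so Proposition~\ref{prop:paired} does not apply. We give an explicit example.

\begin{proposition}\label{prop:genus2}
We have $3\in D(\calI_2)$.
\end{proposition}

\begin{proof}
Let $a_1,a_2,a_3$ be a pants decomposition by nonseparating curves. For $j=1,2,3$ in turn, choose a separating curve that meets $a_j$ twice and misses the other two curves of the current decomposition. Replace $a_j$ by its image $b_j$ under the twist about this curve. Then $b_j$ is homologous to $a_j$ and $i(a_j,b_j)=4$, while $i(a_i,b_j)=0$ for $i>j$.

To find the other intersection numbers, we use a consequence of the bigon criterion. If no curve of a pants decomposition meets both $\delta$ and $\delta'$, then $i(\delta,\delta')$ is the sum of the minimal crossing numbers of their arcs in the pairs of pants. Call an essential arc with both ends on one cuff a \emph{wave}. Waves at different cuffs cross twice.

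In each pair of pants of $\{b_1,a_2,a_3\}$, the curve $a_1$ has two waves at $b_1$ and $b_2$ has two waves at $a_2$. Hence $i(a_1,b_2)=16$. In the same way, $\{b_1,b_2,a_3\}$ gives $i(a_2,b_3)=16$. In each pair of pants of $\{b_1,b_2,a_3\}$, the curve $a_1$ has four arcs from $b_1$ to $b_2$ and six waves at $b_2$. Each of the four waves of $b_3$ thus crosses it $4+12$ times. Therefore
\[X=\begin{pmatrix}4&16&64\\0&4&16\\0&0&4\end{pmatrix}.\]
The class
\[f=T_{a_1}^{16}T_{a_2}^{256}T_{a_3}^{16}\,T_{b_1}^{-16}T_{b_2}^{-256}T_{b_3}^{-16}\]
is primitive, and it acts trivially on homology.

Put $E=\operatorname{diag}(16,256,16)$. The matrix of $f$ is
$\left(\begin{smallmatrix}I&EX\\0&I\end{smallmatrix}\right)\left(\begin{smallmatrix}I&0\\EX^T&I\end{smallmatrix}\right)$.
So $\lambda+\lambda^{-1}-2$ is an eigenvalue of $EXEX^T$. This matrix is similar to $YY^T$, where
\[Y=E^{1/2}XE^{1/2}=\begin{pmatrix}2\sqrt y&y&y\\0&y&y\\0&0&2\sqrt y\end{pmatrix},\qquad y=2^{10}.\]
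The sums of the squares of the minors of $Y$ of sizes $1,2,3$ are $4y^2+8y$, $16y^3+16y^2$ and $16y^4$. With $\alpha=4y^2+4y$ and $\beta=4y$, the characteristic polynomial of $YY^T$ is therefore
\[\chi(\mu)=\mu^3-(\alpha+\beta)\mu^2+\alpha\beta\mu-(\alpha-\beta)^2 .\]
Expanding both sides shows that
\[t^3\chi(t+t^{-1}-2)=\big((t-1)^3-t(\alpha t-\beta)\big)\big((t-1)^3-t(\beta t-\alpha)\big).\]
Both factors are monic integral cubics with constant term $-1$, and neither vanishes at $\pm1$. So they are irreducible, and $\lambda$ has degree three.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \cite[\S8.2]{Str17}, the inclusion \eqref{eq:upper} is an equality, except possibly for the degree $m\ge3$ when $g$ and $n$ are odd. Proposition~\ref{prop:oddodd} supplies this degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
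If $m=1$, then $\Mod(S)$ acts on the hyperbolic plane as a lattice, with finite kernel. So $N$ contains a hyperbolic element, and its stretch factor is quadratic with rational trace.

Let $m\ge2$. Choose pants decompositions $A=\{a_1,\dots,a_m\}$ and $B$ with $X$ invertible. The matrix $XX^T$ is positive definite. Let $p$ be a large prime that divides none of its leading principal minors. By Proposition~\ref{prop:maximal} and Corollary~\ref{cor:full}, there are primitive $f,f_1\in N$ with
\[M_f\equiv\prod_{b\in B}Q_b,\qquad M_{f_1}\equiv I\pmod p .\]
The class $f_1$ is pseudo-Anosov, so it acts loxodromically on the curve graph \cite{MM99}. After replacing $f$ by $f_1^jf$ for large $j$, we may assume that $a_1$ and $f(a_1)$ fill $S$. We have
\[i(a_i,f(a_j))=\xi_{a_i}(M_f\e_{a_j})\equiv(XX^T)_{ij}\pmod p .\]
Hence, for each $r\le m$, the multicurves $\{a_1,\dots,a_r\}$ and $\{f(a_1),\dots,f(a_r)\}$ form a Penner system with invertible intersection matrix.

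In this new system,
\[t_{a_i}t_{f(a_i)}=T_{a_i}fT_{a_i}^{-1}f^{-1}\in N .\]
So the twists of the system are positive inverses of each other. By Corollary~\ref{cor:full}, some primitive product of them lies in $N$ and has irreducible characteristic polynomial of degree $2r$. If $X$ now denotes the intersection matrix of the new system, then its twists preserve the symplectic form $x_A^TXy_B-y_A^TXx_B$. The polynomial is therefore reciprocal, and the trace field has degree $r$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $g\ge3$, and let $N$ be a normal subgroup of $\Mod(S_g)$ that satisfies \eqref{eq:star}. Then
\[D(N)=[2,6g-6]_\even\cup[3,3g-3]_\odd .\]
\end{theorem}

\begin{proof}
No other degrees occur, by \eqref{eq:upper}. The group $N$ meets a free group nontrivially, so it is infinite, and Theorem~\ref{thm:even} gives the even degrees. Propositions~\ref{prop:paired} and~\ref{prop:closed} give the odd degrees.
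\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
The twists about a planar pair commute on homology. So the commutator subgroup of the free group $\langle T_c,T_{c'}\rangle$ lies in $\calI_g$. Every term of the derived series of this free group is nontrivial, and hence every term of the derived series of $\calI_g$ satisfies \eqref{eq:star}. The quotient of $\calI_g$ by a term of the Johnson filtration is nilpotent, so that term contains a term of the derived series. For $g\ge3$ the theorem now follows from Theorem~\ref{thm:general}. For $g=2$ it follows from \eqref{eq:upper}, Theorem~\ref{thm:even} and Proposition~\ref{prop:genus2}.
\end{proof}

\end{document}
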